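\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\ov}{\overline}
\newcommand{\sm}{\smallsetminus}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Mb}{\ov{M}}
\newcommand{\hT}{\widehat{T}}

\begin{document}
\title{Gonality of curves and graphs via short geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Caporaso's theorem, which describes the dual graphs
of $d$-gonal curves by means of harmonic morphisms of Hurwitz type.
The proof does not use admissible coverings. Both implications follow from
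one observation: in a covering of hyperbolic surfaces of bounded degree, the
short geodesics of the source are the preimages of the short geodesics of the
target.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Preliminaries}

\subsection{Introduction}
This paper is about the dual graphs that appear when smooth complex curves
with a map of degree at most $d$ to $\PP^1$ degenerate. The stable limits of
such curves are called $d$-gonal. L.~Caporaso introduced in \cite{Cap} a
combinatorial counterpart, the $d$-gonal graphs of Hurwitz type. These are the
weighted graphs with a harmonic morphism of degree $d$ to a tree whose indices
at each vertex are ramification indices of some covering of $\PP^1$; see
Definition~\ref{hurdef}. She proved the following.

\begin{thm}\label{mainstable}
Every stable $d$-gonal graph of Hurwitz type is the dual graph of a stable
$d$-gonal curve. Up to equivalence of graphs, every stable $d$-gonal curve has
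as its dual graph a $d$-gonal graph of Hurwitz type.
\end{thm}

We give a new proof of her general statement \cite[Thm.~2.11]{Cap}, in which
stability is not assumed. It is Theorem~\ref{main} below.

The proof in \cite{Cap} rests on the theorem of J.~Harris and D.~Mumford
\cite{HM} that the stable $d$-gonal curves are exactly the stabilized sources
of admissible coverings. To apply it, one modifies the morphism of graphs so
that it contracts no edge, realizes the result by a map of nodal curves with
simple branching, and makes the target stable through an analysis of cases.
The later and more precise results of \cite{ABBR1}, \cite{ABBR2} and
\cite{CMR} also pass through maps of nodal curves. They use a non-archimedean
lifting theorem or the deformation theory of admissible coverings.

The theorem asks only for the dual graph of the limit, and this can be read on
the nearby smooth curves by cutting them along their short geodesics. Once the
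branch points and their preimages are removed, a map to $\PP^1$ is a local
isometry of hyperbolic surfaces. Hence the limit graph is obtained by cutting
the source along the preimage of some circles in $\PP^1$
(Lemma~\ref{key}). After that, one implication consists in cutting a branched
covering into pieces, and the other in gluing the pieces together.

So we never construct the limit of a family of maps, nor smooth a map of nodal
curves. The branching is arbitrary, and no case analysis is needed for
stability, because we may puncture $\PP^1$ at as many points as we like.
Apart from elementary topology and function theory, we use only the textbook
facts (F1)--(F3) of Subsection~\ref{shortsec}, none of which mentions
coverings. In return, the method concerns dual graphs over $\C$ only, which is
the setting of the theorem. It does not recover the finer results quoted
above.

The tools are not new. The description of nodes as pinched geodesics goes back
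to L.~Bers \cite{Bers}; see also \cite{HK}. Short geodesics are compared under
branched coverings in the proof of Thurston's theorem on rational maps
\cite{DH}. The argument closest to ours that we know is that of R.~D\'{\i}az
and V.~Gonz\'alez-Aguilera \cite[Thm.~3.1]{DG}, who find the limit graphs of
curves with a given group action by lifting circles from the quotient.
The link between pinching and admissible coverings is developed in \cite{HV},
and is used in \cite{Gl} to describe the boundary strata of Hurwitz spaces.
Our point is that this circle of ideas proves Caporaso's theorem directly,
with no compactified Hurwitz space.

The rest of this section fixes the terminology and relates nodes to short
geodesics. Section~\ref{mainsec} contains the statement and the proof of
Theorem~\ref{main}.

\subsection{Graphs, curves and cut surfaces}\label{graphsec}
A \emph{curve} is a connected projective curve over $\C$ whose singularities
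are nodes. A \emph{graph} $G$ is finite and connected, may have loops and
multiple edges, and carries an integer weight $w(v)\geq 0$ at each vertex. Its
genus is $b_1(G)+\sum_v w(v)$, and a \emph{tree} is a graph of genus zero.
The \emph{dual graph} $G_X$ of a curve $X$ has a vertex for each irreducible
component, weighted by its geometric genus, and an edge for each node.

Two graphs are \emph{equivalent} if they are related by a sequence of the
following operations and their inverses: attaching a leaf whose new vertex has
weight zero, and inserting a vertex of weight zero in an edge. A graph of genus
at least $2$ is obtained by these operations from a unique stable graph, its
\emph{stabilization}, so in this range equivalence means having the same
stabilization, as in \cite{Cap}. If $X^s$ is the stabilization of a curve $X$,
then $G_{X^s}$ is the stabilization of $G_X$.

\begin{defi}\label{gondef}
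A curve $X$ of genus $g\geq 2$ is \emph{$d$-gonal} if $X^s$ is the limit in
$\Mb_g$ of a sequence of smooth curves, each having a non-constant map of
degree at most $d$ to $\PP^1$. In genus at most $1$ one takes $d\geq 2$ and
calls every curve $d$-gonal.
\end{defi}

This is the definition of \cite{Cap}. Indeed, the smooth curves in question are
those with a divisor of degree $d$ and rank at least $1$. They form a
subvariety of $M_g$, whose Zariski closure in $\Mb_g$ is also its closure in
the classical topology.

A \emph{system of circles} on a smooth curve $C$ is a union $\gamma$ of
finitely many disjoint smoothly embedded circles. Cutting along $\gamma$
divides $C$ into compact connected surfaces, the \emph{pieces}. The
\emph{dual graph} $G(C,\gamma)$ has a vertex for each piece, weighted by its
genus, and an edge for each circle, joining the pieces on its two sides. It
has the same genus as $C$. In particular $G(\PP^1,\gamma)$ is a tree.

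\subsection{Nodes and short geodesics}\label{shortsec}
If $(C,P)$ is a smooth stable pointed curve, we give $C\sm P$ its complete
hyperbolic metric. Closed geodesics need not be simple or primitive. We use
three standard facts; see \cite[Ch.~X--XII, XIV]{ACG} for the first two and
\cite[Ch.~1]{FM} for the third.

\begin{enumerate}[(F1)]
\item
The moduli space $\Mb_{g,k}$ of stable $k$-pointed curves is a projective
variety in which the smooth curves are dense. For $g\geq 2$ the map
$\Mb_{g,k}\to\Mb_g$, $(Z,P)\mapsto Z^s$, is continuous.

\item
A stable pointed curve $(Z,P)$ is the fibre over $0$ of its Kuranishi family,
a proper map $\pi:\ZZ\to U$ of complex manifolds with $k$ disjoint sections.
A sequence tending to $(Z,P)$ in $\Mb_{g,k}$ eventually consists of fibres
$\pi^{-1}(t_n)$ with $t_n\to 0$. For $U$ small, $\ZZ$ is covered by finitely
many charts of two kinds:
\begin{itemize}
\item
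products $\{|x|<1\}\times U$, which miss the sections or meet them exactly
along $x=0$;
\item
one chart $\{(x,y,t): |x|,|y|<1,\ xy=\tau(t)\}$ for each node, with
$\tau(0)=0$; these miss the sections and each other.
\end{itemize}
Collapsing each circle $|x|=|y|$ of a smooth fibre to a point gives a pointed
space homeomorphic to $(Z,P)$.

\item
A closed geodesic of $C\sm P$ is the only geodesic in its free homotopy class,
and has minimal length in that class. It is not homotopic to a point or into a
puncture. If $\delta\subset C\sm P$ is a system of circles and every component
of $C\sm(P\cup\delta)$ has negative Euler characteristic, then an isotopy of
$C$ fixing $P$ carries $\delta$ to a system of geodesic circles.
\end{enumerate}

\begin{defi}\label{shortdef}
A \emph{short system} for a sequence of smooth stable pointed curves
$(C_n,P_n)$ is a sequence of systems of geodesic circles
$\gamma_n\subset C_n\sm P_n$, possibly empty, such that
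\begin{enumerate}[(i)]
\item
the total length of $\gamma_n$ tends to zero;
\item
for some $\epsilon>0$ and all large $n$, every closed geodesic of length less
than $\epsilon$ is contained in $\gamma_n$.
\end{enumerate}
\end{defi}

Two short systems agree for large $n$, as one sees by applying (i) to one and
(ii) to the other. The next result is classical \cite{Bers}, \cite{HK}, but it
has a quick proof, which we include. The main step is the rescaling argument
of R.~Brody \cite{Br} and M.~Green \cite{Gr}, in the form given in
\cite[Sect.~1]{Du}.

\begin{prop}\label{bers}
If smooth pointed curves $(C_n,P_n)$ tend to $(Z,P)$ in $\Mb_{g,k}$, they have
a short system $\gamma_n$. For large $n$ there is an isomorphism
$G(C_n,\gamma_n)\cong G_Z$ under which corresponding pieces and components
contain the same number of marked points.
\end{prop}

\begin{proof}
View the $C_n$ as fibres of the family in (F2). Since $(Z,P)$ is stable, (F3)
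applies to the circles $|x|=|y|$ of $C_n$. It gives a system of geodesic
circles $\gamma_n$, which satisfies the last assertion by (F2). Each circle
$|x|=|y|$ is the core of an annulus $|\tau(t_n)|<|x|<1$ contained in
$C_n\sm P_n$. Its length in the hyperbolic metric of that annulus is
$2\pi^2/\log|1/\tau(t_n)|$, which tends to zero. So (i) holds by the Schwarz
lemma.

Fix a Hermitian metric $\|\cdot\|$ on $\ZZ$. We claim that for large $n$ its
restriction to $C_n\sm P_n$ is at most a fixed multiple of the hyperbolic
metric. This implies (ii). Indeed, the set $Z\cup\bigcup_n C_n$ is compact, so
by Lebesgue's covering lemma there is then an $\epsilon>0$ such that every
closed geodesic of length less than $\epsilon$ lies in a single chart. By (F3)
it does not lie in a disc or a punctured disc. Hence it lies in one of the
annuli, is homotopic to a multiple of the core, and is therefore contained in
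$\gamma_n$.

Suppose the claim is false. Restricting universal covering maps to a smaller
disc, we find along a subsequence holomorphic maps $\psi_n$ from a
neighbourhood of the closed unit disc to $C_n\sm P_n$ with
$\|\psi_n'(0)\|\to\infty$. Let $(1-|z|)\|\psi_n'(z)\|$ attain its maximum $R_n$
on this disc at $z_n$, so that $R_n\to\infty$. The maps
\[
z\longmapsto \psi_n\bigl(z_n+z/\|\psi_n'(z_n)\|\bigr)
\]
have derivative of norm $1$ at $0$, and of norm at most $2$ for
$|z|\leq R_n/2$. By Ascoli's theorem a subsequence converges locally uniformly
to a non-constant holomorphic map $\psi:\C\to Z$.

In a chart at a marked point the function $x$ has no zero on $C_n\sm P_n$, and
in a chart at a node neither $x$ nor $y$ has one. So if $\psi(z_0)$ were a
marked point or a node, Hurwitz's theorem on limits of functions without zeros
would make $\psi$ constant near $z_0$, hence constant. Thus $\psi$ takes values
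in a component of $Z\sm(P\cup Z_{\rm sing})$. By stability this component is
covered by the unit disc, which contradicts Liouville's theorem.
\end{proof}

\section{Branched coverings and harmonic morphisms}\label{mainsec}

\subsection{Morphisms of Hurwitz type}
A list of partitions of $m$ is a \emph{Hurwitz list} if it is the list of cycle
types of some permutations in $S_m$ which have product $1$ and generate a
transitive subgroup. Its \emph{genus} $h$ is defined by
\begin{equation}\label{RH}
2h-2=-2m+\sum (r-1),
\end{equation}
where $r$ runs over all the parts of all the partitions.

\begin{remark}\label{monodromy}
Let $S$ be a compact connected oriented surface of genus zero, and assign a
partition $\lambda_a$ of $m$ to each boundary circle $a$. The following are
equivalent.
\begin{enumerate}[(1)]
\item
The list $(\lambda_a)$ extends to a Hurwitz list of genus $h$.
\item
There is a connected branched covering $\Sigma\to S$ of degree $m$ and genus
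$h$, unbranched over the boundary, such that the degrees of the circles over
each $a$ are the parts of $\lambda_a$.
\end{enumerate}
Moreover, if the Hurwitz list has at most $b$ terms, the branch points can be
taken among any $b$ given interior points. This is the usual monodromy
correspondence. The fundamental group of $S$ minus $b$ points is generated by
loops around the holes and the punctures, in any prescribed order, with the
single relation that their product is $1$. Unused punctures receive the
identity permutation, and \eqref{RH} is the Riemann--Hurwitz formula.
\end{remark}

Let $G$ be a loopless graph and $T$ a tree. An \emph{indexed morphism}
$\phi:G\to T$ sends vertices to vertices, and treats an edge $e$ with ends
$v,v'$ in one of two ways. Either $e$ goes to an edge joining $\phi(v)$ and
$\phi(v')$ and has an integer index $r(e)\geq 1$, or $e$ goes to the vertex
$\phi(v)=\phi(v')$ and $r(e)=0$. We call $e$ \emph{horizontal} or
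\emph{vertical} accordingly.

\begin{defi}\label{hurdef}
The morphism $\phi$ is \emph{of Hurwitz type and degree $d$} if there are
integers $m(v)\geq 1$, one for each vertex of $G$, such that:
\begin{enumerate}[{\bf (A)}]
\item
for every $v$ and every edge $a$ of $T$ at $\phi(v)$, the indices of the edges
at $v$ that map to $a$ form a partition $\lambda_a(v)$ of $m(v)$;
\item
$\sum_{\phi(v)=u}m(v)=d$ for every vertex $u$ of $T$;
\item
for every $v$, the list $(\lambda_a(v))_a$ of partitions of $m(v)$ extends to a
Hurwitz list of genus $w(v)$.
\end{enumerate}
A graph is \emph{$d$-gonal of Hurwitz type} if it has such a morphism after a
vertex of weight zero is inserted in each loop.
\end{defi}

This agrees with \cite[Def.~2.1 and 2.9]{Cap}. Conditions (A) and (B) say that
$\phi$ is pseudo-harmonic, non-degenerate and of degree $d$. The further
requirement there, that $\phi$ be harmonic, is the inequality
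\[
\sum_{e\text{ at }v}(r(e)-1)\leq 2\bigl(m(v)-1+w(v)\bigr)
\]
at every vertex. It follows from (C) and \eqref{RH}, since a vertical edge
contributes $-1$ to the left side.

\begin{thm}[Caporaso]\label{main}
Every $d$-gonal graph of Hurwitz type is the dual graph of a $d$-gonal curve.

In the other direction, if $X$ is a $d$-gonal curve, then $G_X$ is equivalent
to a $d$-gonal graph of Hurwitz type.
\end{thm}

The second part is Corollary~\ref{converse}, and the first is proved in
Subsection~\ref{proofsec}. In both we work in genus $g\geq 2$; the trivial
cases $g\leq 1$ are settled in Remark~\ref{lowgenus}.

\subsection{The dual graph of a limit of coverings}
Both parts rest on the next lemma.

\begin{lemma}\label{key}
Let $(\PP^1,B_n)$ be a sequence of smooth stable pointed curves, with $|B_n|$
constant, having a short system $\gamma_n$. Let $f_n:C_n\to\PP^1$ be
non-constant maps of degree at most $d$, branched only over $B_n$, where the
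$C_n$ are smooth curves tending to $X$ in $\Mb_g$. Then
$G(C_n,f_n^{-1}\gamma_n)$ is equivalent to $G_X$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Set $P_n=f_n^{-1}B_n$. The map $C_n\sm P_n\to\PP^1\sm B_n$ is an unramified
covering, hence a local isometry. So $f_n^{-1}\gamma_n$ is a system of geodesic
circles, at most $d$ times as long as $\gamma_n$. A closed geodesic not
contained in it maps to a closed geodesic of the same length not contained in
$\gamma_n$. Therefore $f_n^{-1}\gamma_n$ is a short system for $(C_n,P_n)$.

As $|P_n|\leq d|B_n|$, by (F1) we may pass to a subsequence along which
$(C_n,P_n)$ tends to some $(Z,P)$ in some $\Mb_{g,k}$, and then $Z^s=X$.
By Proposition~\ref{bers} and the uniqueness of short systems,
$G(C_n,f_n^{-1}\gamma_n)\cong G_Z$ for large $n$. Finally, $G_Z$ is equivalent
to $G_{Z^s}=G_X$.
\end{proof}

\begin{lemma}\label{cut}
Let $f:C\to\PP^1$ be a non-constant map of degree at most $d$ from a smooth
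curve, and let $\gamma\subset\PP^1$ be a non-empty system of circles avoiding
the branch points. Then $G(C,f^{-1}\gamma)$ is equivalent to a $d$-gonal graph
of Hurwitz type.
\end{lemma}

\begin{proof}
Let $G=G(C,f^{-1}\gamma)$ and $T=G(\PP^1,\gamma)$. Each piece $v$ of $C$ covers
a piece $\phi(v)$ of $\PP^1$ with some degree $m(v)\geq1$, and each circle $e$
of $f^{-1}\gamma$ covers a circle $\phi(e)$ of $\gamma$ with some degree
$r(e)\geq 1$. The two sides of $e$ lie over the two sides of $\phi(e)$, so $G$
is loopless and $\phi:G\to T$ is an indexed morphism. Counting preimages gives
(A) and (B), with $\deg f$ in place of $d$, and Remark~\ref{monodromy} gives
(C).

To raise the degree by one, add to $G$ a copy of $T$, mapped identically to $T$
with all indices equal to $1$, and join one vertex $v$ of $G$ to the copy of
$\phi(v)$ by a vertical edge. The old vertices keep their partitions. The new
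ones have $m=1$ and $w=0$, so they satisfy (A) and (C). The new graph is
equivalent to $G$, as it is obtained by attaching leaves one after another. We
do this $d-\deg f$ times.
\end{proof}

\begin{cor}\label{converse}
The dual graph of a $d$-gonal curve $X$ of genus $g\geq 2$ is equivalent to a
$d$-gonal graph of Hurwitz type.
\end{cor}

\begin{proof}
Choose smooth curves $C_n$, $n\geq 2$, tending to $X^s$, with non-constant maps
$f_n:C_n\to\PP^1$ of degree at most $d$. Let $B_n$ consist of $0,1,\infty,1/n$
followed by the remaining branch points of $f_n$. By Riemann--Hurwitz,
$|B_n|\leq 2g+2d+2$. Passing to a subsequence, we may assume that $|B_n|$ is
constant and that $(\PP^1,B_n)$ tends to a stable pointed curve. This curve is
singular, because the cross-ratio of the first four points degenerates. So
Proposition~\ref{bers} gives a short system $\gamma_n$ which is non-empty for
large $n$. Now apply Lemmas~\ref{key} and~\ref{cut}.
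\end{proof}

\subsection{The covering associated to a morphism}
We now reverse the construction of Lemma~\ref{cut}. Let $\phi:G\to T$ be of
Hurwitz type and degree $d$. Choose a Hurwitz list as in (C) for each vertex,
and an integer $b\geq 3$ bounding the lengths of these lists. Let $\hT$ be the
tree obtained from $T$ by attaching one leaf at $\phi(e)$ for each vertical
edge $e$. This tree comes from \cite[Lemma~2.16]{Cap}, and the annuli used
below are a topological version of the modification made there.

\begin{prop}\label{glue}
Let $\gamma\subset\PP^1$ be a system of circles with dual graph $\hT$, and let
$B\subset\PP^1\sm\gamma$ consist of $b$ points in each piece. Then there are a
smooth curve $C$ and a map $f:C\to\PP^1$ of degree $d$, branched only over $B$,
such that $G(C,f^{-1}\gamma)$ is equivalent to $G$.
\end{prop}

\begin{proof}
The leaf added for a vertical edge $e$ corresponds to a disc $\Delta_e$.
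Erasing the boundaries of these discs from $\gamma$ leaves a system with dual
graph $T$. Call its pieces $S_u$, so that $\Delta_e\subset S_{\phi(e)}$.

For each vertex $v$ of $G$, Remark~\ref{monodromy} gives a connected covering
$\Sigma_v\to S_{\phi(v)}$ of degree $m(v)$ and genus $w(v)$, branched only over
the $b$ points of $B\cap S_{\phi(v)}$ that lie outside the discs $\Delta_e$.
Its boundary circles can be labelled by the horizontal edges at $v$ in such a
way that the circle labelled $e$ covers the circle $\phi(e)$ with degree
$r(e)$.

For each horizontal edge $e$, the two circles labelled $e$ are connected
coverings of $\phi(e)$ of the same degree, hence isomorphic. Glue them by an
isomorphism. The two surfaces being glued lie over opposite sides of $\phi(e)$,
so we obtain a closed surface, perhaps disconnected, which is a branched
covering of $\PP^1$. Its degree is $d$ by (B).

For each vertical edge $e$, with ends $v$ and $v'$, the preimage of $\Delta_e$
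consists of $d$ disjoint discs. Remove one lying in $\Sigma_v$ and one lying in
$\Sigma_{v'}$. In their place glue the double covering of $\Delta_e$ branched
at two points of $B\cap\Delta_e$. This is an annulus whose two boundary circles
map homeomorphically to $\partial\Delta_e$.

Let $f:C\to\PP^1$ be the resulting branched covering of degree $d$. Cutting
along $f^{-1}\gamma$ gives the surfaces $\Sigma_v$ with some discs removed, one
annulus for each vertical edge, and the remaining discs. So the dual graph is
$G$ with a vertex of weight zero inserted in each vertical edge and some leaves
of weight zero attached. In particular $C$ is connected, and the complex
structure pulled back by $f$ makes it a smooth curve.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proofsec}
It remains to prove the first part. Let $G$ be a $d$-gonal graph of Hurwitz
type, of genus $g\geq 2$. It is enough to find a stable $d$-gonal curve $X$
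with $G_X$ equivalent to $G$. Indeed, $G$ is then obtained from $G_X$ by the
two operations of Subsection~\ref{graphsec}. On curves, these are performed by
attaching a $\PP^1$ at a smooth point and by inserting a $\PP^1$ at a node, and
neither changes the stabilization. In particular we may subdivide the loops of
$G$, and assume given a morphism $\phi:G\to T$ of Hurwitz type and degree $d$.

Let $\hT$ and $b$ be as above. Take a curve with dual graph $\hT$ and mark $b$
smooth points on each component. This pointed curve is stable of genus zero,
so by (F1) it is the limit of a sequence $(\PP^1,B_n)$. By
Proposition~\ref{bers} the sequence has a short system $\gamma_n$, and for
large $n$ the pair $\gamma_n, B_n$ satisfies the hypotheses of
Proposition~\ref{glue}. We get maps $f_n:C_n\to\PP^1$ of degree $d$, branched
only over $B_n$, with $G(C_n,f_n^{-1}\gamma_n)$ equivalent to $G$. The curves
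$C_n$ thus have genus $g$, and a subsequence tends to some $X$ in $\Mb_g$. This
curve is $d$-gonal by definition, and $G_X$ is equivalent to $G$ by
Lemma~\ref{key}.
\qed

\begin{remark}\label{lowgenus}
\emph{Genus at most one.}
Here the first part of Theorem~\ref{main} holds because every graph is the dual
graph of a curve. Equivalence is not defined in this range in \cite{Cap}, but
with our definition the second part holds too. There are three equivalence
classes, represented by a vertex of weight zero, a vertex of weight one, and a
cycle. For the first, apply Lemma~\ref{cut} to the identity of $\PP^1$. For the
other two, apply it to a double covering with four branch points and a circle
enclosing none, respectively two, of them.
\end{remark}

\begin{example}
Let $f:C\to\PP^1$ be a double covering of genus $g\geq 2$, and enclose its
$2g+2$ branch points in pairs in $g+1$ disjoint discs. Each disc lifts to an
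annulus. If we cut along the boundaries of all the discs, the outer piece lifts
to two copies of itself, and the stabilized dual graph has two vertices of
weight zero joined by $g+1$ edges. If we cut along only $g$ of them, the outer
piece lifts to a connected surface of genus zero, and we find one vertex with
$g$ loops. By Lemma~\ref{cut} and Theorem~\ref{main}, both graphs are dual
graphs of stable hyperelliptic curves.
\end{example}

\begin{thebibliography}{ABBR2}

\bibitem[ABBR1]{ABBR1}
O.~Amini, M.~Baker, E.~Brugall\'e, J.~Rabinoff,
\emph{Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta},
Res. Math. Sci. 2 (2015), Art.~7.

\bibitem[ABBR2]{ABBR2}
O.~Amini, M.~Baker, E.~Brugall\'e, J.~Rabinoff,
\emph{Lifting harmonic morphisms II: tropical curves and metrized complexes},
Algebra Number Theory 9 (2015), 267--315.

\bibitem[ACG]{ACG}
E.~Arbarello, M.~Cornalba, P.~A.~Griffiths,
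\emph{Geometry of algebraic curves, Volume II},
Grundlehren Math. Wiss. 268, Springer, 2011.

\bibitem[Be]{Bers}
L.~Bers, \emph{Spaces of degenerating Riemann surfaces},
in: Discontinuous groups and Riemann surfaces,
Ann. of Math. Studies 79, Princeton Univ. Press, 1974, 43--55.

\bibitem[Br]{Br}
R.~Brody, \emph{Compact manifolds and hyperbolicity},
Trans. Amer. Math. Soc. 235 (1978), 213--219.

\bibitem[Cap]{Cap}
L.~Caporaso, \emph{Gonality of algebraic curves and graphs},
in: Algebraic and complex geometry, Springer Proc. Math. Stat. 71, 2014,
77--108; arXiv:1201.6246.

\bibitem[CMR]{CMR}
R.~Cavalieri, H.~Markwig, D.~Ranganathan,
\emph{Tropicalizing the space of admissible covers},
Math. Ann. 364 (2016), 1275--1313.

\bibitem[DG]{DG}
R.~D\'{\i}az, V.~Gonz\'alez-Aguilera,
\emph{Limit points of the branch locus of $\mathcal{M}_g$}, arXiv:1703.07328.

\bibitem[DH]{DH}
A.~Douady, J.~H.~Hubbard,
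\emph{A proof of Thurston's topological characterization of rational
functions}, Acta Math. 171 (1993), 263--297.

\bibitem[Du]{Du}
J.~Duval, \emph{Around Brody lemma}, arXiv:1703.01850.

\bibitem[FM]{FM}
B.~Farb, D.~Margalit, \emph{A primer on mapping class groups},
Princeton Math. Series 49, Princeton Univ. Press, 2012.

\bibitem[Gl]{Gl}
D.~Glynn, \emph{Boundary stratifications of Hurwitz spaces}, arXiv:2503.05688.

\bibitem[Gr]{Gr}
M.~Green, \emph{The hyperbolicity of the complement of $2n+1$ hyperplanes in
general position in $\PP_n$, and related results},
Proc. Amer. Math. Soc. 66 (1977), 109--113.

\bibitem[HM]{HM}
J.~Harris, D.~Mumford,
\emph{On the Kodaira dimension of the moduli space of curves},
Invent. Math. 67 (1982), 23--88.

\bibitem[HV]{HV}
V.~Hinich, A.~Vaintrob, \emph{Augmented Teichm\"uller spaces and orbifolds},
Selecta Math. (N.S.) 16 (2010), 533--629.

\bibitem[HK]{HK}
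J.~H.~Hubbard, S.~Koch,
\emph{An analytic construction of the Deligne--Mumford compactification of the
moduli space of curves}, J. Differential Geom. 98 (2014), 261--313.

\end{thebibliography}

\end{document}
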